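\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Haw}{T_{\mathrm{Haw}}}
\newcommand{\Hag}{T_{\mathrm{Hag}}}
\newcommand{\Ssym}{S_{\mathrm{sym}}}

\begin{document}

\begin{center}
{\Large \bf The area coefficient of black hole entropy\\[1mm] from tachyon condensation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
It has been proposed that a particle falling into a non-extreme black hole
is a rolling tachyon, and that the closed strings it emits have entropy
$k\,\delta A/4$, with an undetermined constant $k$ expected to be 1. We
compute the entropy of the full multi-string state at disk level, with
energy conservation imposed. At leading order the left- and right-movers each
carry half of $\delta S=(\Haw/\Hag)^2\,\delta A/4$, where $\Hag$ is the
Hagedorn temperature of the emitted strings. If the emission is that of a
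flat-space D0-brane, as the proposal assumes, the two temperatures agree.
Then $k=1/2$, and in bosonic string theory
$\delta S=\delta A/4-\frac{27}{2}\ln^2\delta A+\cdots$ for any massive
particle entering any non-degenerate Killing horizon. For the black hole
formed by $N$ near-extreme NS5-branes, the emission spectrum is known and
this assumption is not needed. There the strings account for the
fraction $(2N-1)/N^2$ of $\delta A/4$, although the tachyon action is the
same for all $N$.
\end{abstract}

\section{Introduction}

A stationary black hole that absorbs a particle of energy $E$, angular
momentum $L$ and charge $q$ changes its area according to the first law
\cite{BCH,GaoWald}
\begin{equation}\label{e:firstlaw}
 \frac14\delta A=\frac{2\pi}{\kappa}\,\varepsilon,\qquad
 \varepsilon=E-\Omega_HL-q\Phi_H .
\end{equation}
Since the hole radiates at the temperature $\Haw=\kappa/2\pi$ \cite{Hawking},
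the left side is an increase of entropy \cite{Bekenstein}. A microscopic
theory should identify the states that it counts.

This has been done for certain extreme black holes \cite{SV}. Away from
extremality, a long-standing idea is that the states belong to long strings
near the horizon \cite{Susskind}. An equilibrium gas of such strings
reproduces (\ref{e:firstlaw}) when its Hagedorn temperature equals $\Haw$
\cite{MVZ}. The equilibrium argument does not tell which string states an
infalling particle actually produces.

An answer was proposed by Li \cite{Li11,Li13,Li22}. Near the horizon, the
action of the particle takes the large-field form of the effective action of
an unstable D0-brane \cite{Sen},
\begin{equation}\label{e:tachyon}
 S_0=-\int dt\,\frac{\tau_0}{\cosh\beta T}\sqrt{1-\dot T^2},
\end{equation}
with $\beta=1/(2\sqrt{\alpha'})$ for bosonic strings and
$\beta=1/\sqrt{2\alpha'}$ for superstrings. Such a brane radiates left-right
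symmetric closed strings, with a divergent total energy at disk level
\cite{LLM}. Using this spectrum with a cut-off, Ref.~\cite{Li22} estimated
the degeneracy of the emitted states for Schwarzschild,
Reissner-Nordstr\"om (RN) and Kerr black holes, and obtained
\begin{equation}\label{e:k}
 \Ssym\simeq\frac k4\,\delta A .
\end{equation}
The constant $k$ was left undetermined, and the area law was noted to
require $k=1$. An earlier estimate \cite{Li11}, which put all the energy in
one string, had given half of the required value. It was suggested there that
the factor $1/2$ might come from the approximations, and it was observed that
squaring the degeneracy would remove it.

In this work we compute the entropy without a cut-off. We keep all the emitted
strings and project their state on the energy of the particle. The state has
equal left- and right-moving entropies $S_L=S_R=\Ssym$. For their sum
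$\delta S$ we derive, in the two settings described below,
\begin{equation}\label{e:main}
 \delta S=2\Ssym=\left(\frac{\Haw}{\Hag}\right)^2\frac{\delta A}{4}
 +o(\delta A)
\end{equation}
as $\varepsilon/\kappa\to\infty$. Here $\Hag$ is the Hagedorn temperature of
the emitted strings. We go beyond \cite{Li11,Li22} in three respects.

(i) We derive the tachyon action, with an error estimate, for any massive
charged particle crossing any non-degenerate Killing horizon in any dimension.

(ii) With the flat-space spectrum assumed in \cite{Li22}, we show that
$k=1/2$ is not an artifact of an approximation. The full $\delta A/4$ appears
as the mutual information between left- and right-movers. We obtain it up to
a bounded remainder, Eq.~(\ref{e:flatresult}). Its first correction is a
squared logarithm, which the single-string estimate misses.

(iii) We remove the assumption on the spectrum for $N$ near-extreme
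NS5-branes, where the emission from a falling D0-brane has been computed from
its boundary state \cite{NST,Sahakyan,NRS}. We find
$\delta S\simeq(2N-1)N^{-2}\,\delta A/4$. To our knowledge, the entropy of
this radiation has not been compared with the area increase before.

We work at disk level and assume, as in \cite{Li22}, that all the energy of
the particle is converted into closed strings. We set $G=\hbar=c=k_B=1$. The
entropy calculations are given in the Appendix.

\section{General non-extreme black hole}
\label{s:general}

Let $\xi$ be the Killing vector generating the future horizon, with constant
surface gravity $\kappa>0$. In Gaussian null coordinates \cite{MI}, with
$\xi=\partial_v$ and the horizon at $r=0$, the metric is
\begin{equation}
 ds^2=-f\,dv^2+2\,dv\,dr+\gamma_{ab}(dy^a+rh^adv)(dy^b+rh^bdv),
 \qquad f=2\kappa r+O(r^2).
\end{equation}
The coefficients are smooth functions of $(r,y)$. We take the gauge potential
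$\mathcal A$ to be smooth and independent of $v$, with $\mathcal A_r=0$ and
$\mathcal A_v=-\Phi_H+O(r)$ for a constant $\Phi_H$. No other symmetry is
assumed.

\subsection{Infall along an arbitrary trajectory}

The particle has the action $\int(-m\,d\tau+q\mathcal A)$. Its mass
$m(r,y)>0$ may depend on position, as it does for a D-brane in a dilaton
field. Introducing the kinetic momenta $\pi_a$ along the horizon, we write the
action as
\begin{equation}\label{e:firstorder}
 S_0=\int\Big[\pi_a(dy^a+rh^adv)+q\mathcal A
 -m_\perp\sqrt{f\,dv^2-2\,dv\,dr}\Big],\qquad
 m_\perp^2=m^2+\gamma^{ab}\pi_a\pi_b .
\end{equation}
Extremizing over $\pi_a$ returns the original action. We now define
\begin{equation}
 R=-\frac{\ln(2\kappa r)}{2\kappa}
 -\int_0^r\Big(\frac1f-\frac1{2\kappa r_1}\Big)dr_1,\qquad t=v+R .
\end{equation}
Then $\partial_rR=-1/f$, $\partial_aR=O(r)$ and $f=e^{-2\kappa R}[1+O(r)]$.
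After dropping the total derivative $-q\Phi_Hdv$, the Lagrangian in the time
$t$ is exactly
\begin{equation}\label{e:exactL}
 \mathcal L_0=p_a\dot y^a
 -m_\perp\sqrt{f\,(1-\dot R)(1+\dot R-2\dot y^a\partial_aR)}
 +r\chi\,(1-\dot R).
\end{equation}
Here $p_a=\pi_a+q\mathcal A_a$, and
$\chi=\pi_ah^a+q(\mathcal A_v+\Phi_H)/r$ is smooth at $r=0$.

Consider any solution that crosses the horizon. It is smooth in the proper time
$\tau$. Let $m_+$ be the value of $m_\perp$ at the crossing point. At this
point the conserved Killing energy and the normalization of the velocity give
\begin{equation}
 m\frac{dr}{d\tau}=-\varepsilon<0,\qquad
 m\frac{dv}{d\tau}=\frac{m_+^2}{2\varepsilon},
\end{equation}
with $\varepsilon$ as in (\ref{e:firstlaw}). Hence
$dt/d\tau=(\varepsilon/mf)[1+O(r)]$, and
\begin{equation}
 1-\dot R=\dot v=\frac{m_+^2f}{2\varepsilon^2}\,[1+O(r)],\qquad
 \dot y^a=O(r),\qquad m_\perp=m_++O(r).
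\end{equation}
Since $t-R=v$ stays bounded, $r=O(e^{-2\kappa t})$. The second term in
(\ref{e:exactL}) is of order $r$, while the third is $O(r^2)$. Along the
trajectory, the radial Lagrangian and its first integral are therefore
\begin{align}
 \mathcal L_0-p_a\dot y^a
 &=-m_+e^{-\kappa R}\sqrt{1-\dot R^2}\;[1+O(e^{-2\kappa t})],
 \label{e:nearL}\\
 \frac{m_+e^{-\kappa R}}{\sqrt{1-\dot R^2}}
 &=\varepsilon\,[1+O(e^{-2\kappa t})].\label{e:nearE}
\end{align}

These are the Lagrangian and the energy of (\ref{e:tachyon}) at large $T$,
with $\beta$ replaced by $\kappa$. The work terms $\Omega_HL$ and $q\Phi_H$
enter the tachyon energy automatically. For the RN black hole,
$m_+^2=m^2+L^2/r_+^2$. The prefactor in \cite{Li22} is different because the
angular velocity was substituted into the Lagrangian there without a Legendre
transformation. The prefactor does not affect the entropy.

\subsection{Entropy of the emitted strings}

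The rescaling $\tilde t=\kappa t/\beta$, $\tilde R=\kappa R/\beta$ brings
(\ref{e:nearL}) to the string-scale form, with the energy
$E_{\rm c}=\beta\varepsilon/\kappa$. In this subsection we adopt the hypothesis
of \cite{Li22}: in the rescaled variables, the particle emits closed strings
with the spectrum of an unstable D0-brane in flat space. Their Hagedorn
temperature is $\beta/2\pi$ in the time $\tilde t$, and so $\Hag=\Haw$ in the
time $t$.

For bosonic strings with $\alpha'=1$, the first law gives
$E_{\rm c}=\delta A/16\pi$. Inserting this in Eq.~(\ref{e:flatS}) of the
Appendix, we obtain
\begin{equation}\label{e:flatresult}
 \delta S=2\Ssym=\frac{\delta A}{4}
 -\frac{27}{2}\ln^2\frac{\delta A}{16\pi}
 -(25-26\ln2)\ln\frac{\delta A}{16\pi}+O(1).
\end{equation}
There is no free constant, and the black hole and the trajectory enter only
through $\delta A$. The leading term is the same for superstrings, by
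Eq.~(\ref{e:leading}).

The quantity estimated in (\ref{e:k}) is $\Ssym$, so $k=1/2$. This value does
not change if the disk amplitude is normalized differently, or if
backreaction changes the emission probabilities by factors
$e^{o(\delta A)}$ (Appendix~\ref{a:leading}). The sum $\delta S=S_L+S_R$ is
the left-right mutual information of the emitted strings at given masses and
momenta. It is also the logarithm of the number of all closed string states
with these masses and momenta.

The squared logarithm has a simple origin. The particle emits on average one
string per $e$-fold of energy, and a string of mass $M$ falls short of the
Hagedorn entropy by $27\ln M$. Summing over the strings gives
$27\int^{E_{\rm c}}\ln M\,dM/M$.

\section{Near-extreme NS5-brane black hole}
\label{s:NS5}

The hypothesis on the spectrum can be tested in the throat of $N\ge2$
near-extreme NS5-branes \cite{MS},
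\begin{equation}
 ds^2=-\tanh^2\!\rho\,dt^2+N\alpha'(d\rho^2+d\Omega_3^2)+d\vec y^{\,2},
 \qquad e^{-\Phi}\propto\cosh\rho ,
\end{equation}
where $\vec y\in\mathbb R^5$. This is the two-dimensional black hole
$SL(2,\mathbb R)_N/U(1)$ times $SU(2)_N\times\mathbb R^5$, an exact background
of type IIA string theory. The two temperatures are \cite{NRS}
\begin{equation}\label{e:temps}
 \Haw=\frac{1}{2\pi\sqrt{N\alpha'}},\qquad
 \Hag=\frac{1}{2\pi\sqrt{(2-1/N)\alpha'}} .
\end{equation}
The first law (\ref{e:firstlaw}) holds with $A$ the area in the Einstein frame.

\subsection{Radial infall}

A D0-brane has the mass $m_+\cosh\rho$. With $e^{-\kappa R}=\sinh\rho$, its
action for radial motion is \cite{Kutasov,NRS}
\begin{equation}\label{e:NS5act}
 S_0=-m_+\int dt\,e^{-\kappa R}\sqrt{1-\dot R^2}.
\end{equation}
Thus (\ref{e:nearL}) holds here with no correction, in the whole exterior.
The energy is $\varepsilon=m_+\sinh\rho_0$, where $\rho_0$ is the turning
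point. It is large at weak coupling. For the rest of this section we use units
with $\kappa=1$, in which the action does not contain $N$.

\subsection{Closed string emission}

An emitted NS-NS string is labeled by an $SU(2)$ spin
$j=0,\frac12,\dots,\frac N2-1$, a level $n\ge0$, a momentum $\vec p_\parallel$
along the five-branes, and a radial momentum $p$. We take $p>0$ towards the
hole. The energy of the string is given by
\begin{equation}
 \omega^2=M^2+p^2+\vec p_\parallel^{\;2},\qquad M^2=4Nn+(2j+1)^2 .
\end{equation}
The brane couples equally to the $d_{j,n}$ left-right symmetric states with
these labels. Their number obeys the Cardy formula with
$c_{\rm eff}=12-6/N$ \cite{Sahakyan}:
\begin{equation}\label{e:NS5d}
 \ln d_{j,n}=\pi\sqrt{1-u^2}\,M+O(\ln(2+M)),\qquad u\equiv1-\frac1N .
\end{equation}

The mean number of ingoing strings is
\begin{equation}\label{e:NS5spec}
 \lambda(dx)=C_j\,d_{j,n}\,
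 \frac{\sinh\pi p\;\,|1-\zeta|^2}{(\cosh\pi\omega+\cosh\pi p)\sinh(\pi p/N)}\,
 \frac{dp\,d^5p_\parallel}{\omega},\qquad
 |\zeta|=\frac{\cosh\frac\pi2(\omega-|p|)}{\cosh\frac\pi2(\omega+|p|)} .
\end{equation}
Here $x$ collects the labels, the $C_j$ are positive constants, and the phase
of $\zeta$ depends on $\rho_0$. Outgoing strings have the same distribution
multiplied by the reflection probability $|\zeta|^2$. This is the result of
Sec.~4 of \cite{NRS} for the absorbed D0-brane. With $\zeta=0$ it reduces to the
spectrum in the extreme throat \cite{NST}, Eq.~(3.24) of \cite{Sahakyan}. It
was found in \cite{Sahakyan} that the single-string distribution is peaked at
$p\simeq u\omega$. We need the state of all the strings at fixed total energy.

To apply the Appendix, we check its conditions (a)--(c) with $b=2\pi$.
Condition (a) is Eq.~(\ref{e:NS5d}). For (b) we use
\begin{equation}\label{e:elementary}
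 1\le e^{-\pi u|p|}\frac{\sinh\pi p}{\sinh(\pi p/N)}\le N,\qquad
 \frac12\le\frac{\cosh\pi\omega+\cosh\pi p}{e^{\pi\omega}}\le2,\qquad
 |\zeta|\le\min(1,2e^{-\pi|p|}).
\end{equation}
For either sign of $p$, these give
\begin{equation}
 \lambda(dx)\le32NC_j\,d_{j,n}\,e^{-\pi(\omega-up)}\,
 \frac{dp\,d^5p_\parallel}{\omega}.
\end{equation}
Since $\omega\ge1$, the measure $dp\,d^5p_\parallel/\omega$, summed over $j$
and $n$, grows polynomially with the energy. This is (b).

For (c), let $W$ be large. Take $j=0$, $|\vec p_\parallel|\le1$ and one level
with $|M-\sqrt{1-u^2}\,W|\le1$. As $\omega$ runs over $(W-\Delta,W]$, the
ingoing momentum $p=uW+O(1)$ covers an interval of length at least $\Delta$.
On this interval $|\zeta|\le1/2$ and $\omega-up-\sqrt{1-u^2}\,M=O(1)$. By
(\ref{e:NS5d}) and (\ref{e:elementary}), the exponential factors in
(\ref{e:NS5spec}) cancel, and the mean number of these strings is at least a
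fixed inverse power of $W$. This is (c).

\subsection{Entropy of the emitted strings}

Eq.~(\ref{e:leading}) now applies with $E_{\rm c}=\varepsilon$. An outgoing
string has $|p-u\omega|\ge u\omega$. By (\ref{e:G}), the outgoing strings
carry only $O(\varepsilon^{1-\eta})$ of the energy, for some $\eta>0$. So the
hole absorbs the energy $\varepsilon$ up to this error. At fixed $N$ we obtain
\begin{equation}\label{e:NS5result}
 \delta S=2\Ssym=\frac{2N-1}{N^2}\,\frac{\delta A}{4}+O(\delta A^{1-\eta}),
 \qquad P=\Big(1-\frac1N\Big)\varepsilon+O(\varepsilon^{1-\eta}),
\end{equation}
where $P$ is the mean total radial momentum. By (\ref{e:temps}), the
coefficient is $(\Haw/\Hag)^2$, which proves (\ref{e:main}) for this black
hole. The result does not depend on the constants $C_j$. Nor does it change if
we add any further sector that obeys (a) and (b). The R-R strings have the same
high-energy behavior as the NS-NS strings \cite{Sahakyan}.

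The constant in (\ref{e:k}) is therefore $k=(2N-1)/2N^2$. The ratio of
$\delta S$ to $\delta A/4$ is $3/4$ for $N=2$, and it falls as $2\alpha'\kappa^2$
for a large black hole. It reaches 1 only when continued to $N=1$, the point of
the black hole/string transition \cite{GKRS}. To leading order, the two
equations in (\ref{e:NS5result}) combine into
\begin{equation}\label{e:boosted}
 \Haw\,\delta S=\varepsilon-uP .
\end{equation}
So the radiation does obey a first law at the Hawking temperature, but with a
work term for its motion towards the hole.

\section{Discussion}

We have determined the entropy of the closed strings emitted by an infalling
particle in two settings. With the flat-space spectrum, the left- and
right-movers together give the area law at every non-degenerate Killing
horizon, with the corrections (\ref{e:flatresult}). With the spectrum computed
from the boundary state in the NS5-brane black hole, they give the fraction
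$(2N-1)/N^2$ of it.

The second result limits the first. In units of $\kappa$, the D0-branes of
Section~\ref{s:NS5} have the same tachyon action for every $N$, and yet their
radiation has different entropies at the same energy. Thus the effective action
does not determine the entropy. The flat-space spectrum is an additional
hypothesis, which fails in this example. For a four-dimensional black hole we
have not derived it, and Eq.~(\ref{e:flatresult}) remains conditional on it.

The deficit in (\ref{e:NS5result}) cannot be removed by rearranging the strings
at fixed energy and radial momentum. By condition (a) and the inequality
$c\ge0$ of Appendix~\ref{a:leading}, any string obeys
$\ln d^2\le(\omega-up)/\Haw$ up to a logarithm. Eq.~(\ref{e:boosted}) shows
that the emitted strings already saturate this bound.

Our calculation concerns the strings as they are emitted. The spectrum
(\ref{e:NS5spec}) counts the modes that propagate in the throat. It does not
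include modes confined near the horizon, or later interactions. The remaining
entropy $uP/\Haw$ may be produced when the strings lose their radial momentum
and thermalize at the stretched horizon, as in \cite{Susskind,MVZ}. We have
not computed that process.

\appendix
\numberwithin{equation}{section}

\section{Entropy of tachyon condensation at fixed energy}

\subsection{The state of the emitted strings}

Let $x$ denote the level, the momentum and any other discrete labels of a
closed string. Let $\omega(x)>0$ be its energy, $M(x)$ its mass and $d(x)$ the
number of left-moving states. The boundary state creates a string with labels
$x$ in the internal state \cite{LLM,Sahakyan}
\begin{equation}\label{e:pair}
 |\Phi_x\rangle=\frac{1}{\sqrt{d(x)}}\sum_\psi
 e^{i\varphi(\psi)}|\psi\rangle_L|\psi\rangle_R .
\end{equation}
At disk level the radiation is a coherent state. The labels of the strings then
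have Poisson statistics, with a mean number $\lambda(dx)$.

The total mean number diverges, so the coherent state is not normalizable. In
two-dimensional string theory this divergence is cured by giving the brane a
normalizable wave function \cite{KMS}. We implement the energy match of
\cite{Li22} in the same spirit, by projecting on total energies in
$(E_{\rm c}-\Delta,E_{\rm c}]$, with a fixed $\Delta>0$. The probability of
$\ell$ strings with labels $x_1,\dots,x_\ell$ becomes
\begin{equation}\label{e:prob}
 \frac{1}{Z(E_{\rm c})}\,\frac{1}{\ell!}\,
 \mathbf 1\Big[E_{\rm c}-\Delta<\sum_i\omega_i\le E_{\rm c}\Big]
 \prod_{i=1}^\ell\lambda(dx_i).
\end{equation}
The normalization $Z$ is finite, because the mean number of strings below any
given energy is finite. Brackets will denote averages with (\ref{e:prob}).

The momenta are distinct with probability one. Once the labels are given, the
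internal state is therefore $\bigotimes_i|\Phi_{x_i}\rangle$. It is pure, and
its reduction to either chirality is maximally mixed on a space of dimension
$\mathcal D=\prod_id(x_i)$. We define
\begin{equation}
 \Ssym=S_L=S_R=\langle\ln\mathcal D\rangle,\qquad
 \delta S=S_L+S_R=\langle\ln\mathcal D^2\rangle .
\end{equation}
Thus $\Ssym$ is the multi-string version of the degeneracy used in \cite{Li22}.
It is a left-right entanglement entropy, of the kind studied for static
boundary states in \cite{PQ,DD}. Since the joint state is pure, $\delta S$ is
the mutual information.

\subsection{Leading order}
\label{a:leading}

Let $p(x)$ be one component of the momentum, so that $\omega^2\ge M^2+p^2$.
Suppose that there are constants $b>0$, $0\le u<1$ and $C>0$ such that
\begin{itemize}
\item[(a)] $\big|\ln d-\frac b2\sqrt{1-u^2}\,M\big|\le C\ln(2+M)$;
\item[(b)] $\lambda(dx)\le d\,e^{-b(\omega-up)/2}\sigma(dx)$, for a measure
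$\sigma$ with $\sigma\{\omega\le W\}\le C(1+W)^C$;
\item[(c)] $\lambda\{W-\Delta<\omega\le W\}\ge W^{-C}$ for all large $W$.
\end{itemize}
In our applications $b=1/\Haw$, and (a) says that $b\sqrt{1-u^2}=1/\Hag$. We
show that, for some $\eta>0$,
\begin{equation}\label{e:leading}
 \Ssym=\frac b2(1-u^2)E_{\rm c}+O(E_{\rm c}^{1-\eta}),\qquad
 \Big\langle\sum_ip_i\Big\rangle=uE_{\rm c}+O(E_{\rm c}^{1-\eta}).
\end{equation}

For a single string, define
\begin{equation}
 c=\omega-up-\sqrt{1-u^2}\,M,\qquad
 g=\Big|\ln d-\frac b2(1-u^2)\omega\Big|+b\,|p-u\omega| .
\end{equation}
Since $\sum_i\omega_i=E_{\rm c}+O(1)$, it is enough to bound the average of
$\mathcal G=\sum_ig(x_i)$. We start from
\begin{equation}
 (\omega-up)^2-(p-u\omega)^2=(1-u^2)(\omega^2-p^2)\ge(1-u^2)M^2 .
\end{equation}
It implies $c\ge0$ and $(p-u\omega)^2\le2c\,(\omega-up)\le4\omega c$. We also
have the identity $\sqrt{1-u^2}\,M-(1-u^2)\omega=-c-u(p-u\omega)$. Together
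with (a), these give
\begin{equation}
 g\le\frac b2\,c+3b\sqrt{\omega c}+C\ln(2+\omega).
\end{equation}
Let $0<s\le1/2$. Using $3s\sqrt{\omega c}\le c/4+9s^2\omega$, we get
\begin{equation}
 sg\le\frac b2\,c+9bs^2\omega+C\ln(2+\omega).
\end{equation}
On the other hand, (a) and (b) give
$\lambda\le(2+\omega)^Ce^{-bc/2}\sigma$. Hence
\begin{equation}
 \int\lambda(dx)\,e^{sg-10bs^2\omega}
 \le\int\sigma(dx)\,(2+\omega)^{2C}e^{-bs^2\omega}\le C_1s^{-a}
\end{equation}
for some constants $a,C_1>0$.

The indicator in (\ref{e:prob}) is at most
$\exp[10bs^2(E_{\rm c}-\sum_i\omega_i)]$. With this bound, the sum over $\ell$
exponentiates. The term $\ell=1$ and condition (c) give
$Z(E_{\rm c})\ge E_{\rm c}^{-C}$. Therefore
\begin{equation}\label{e:mgf}
 \ln\langle e^{s\mathcal G}\rangle\le10bs^2E_{\rm c}+C_1s^{-a}+C\ln E_{\rm c}.
\end{equation}
We choose $s=E_{\rm c}^{-\eta}$ with $\eta=1/(a+2)$. The right side is then at
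most $C_2E_{\rm c}^{1-2\eta}$. The inequalities of Jensen and Markov give
\begin{equation}\label{e:G}
 \langle\mathcal G\rangle\le C_2E_{\rm c}^{1-\eta},\qquad
 \mathrm{Prob}\big(\mathcal G>2C_2E_{\rm c}^{1-\eta}\big)
 \le e^{-C_2E_{\rm c}^{1-2\eta}} .
\end{equation}
This proves (\ref{e:leading}). It also shows that the same estimates hold for
all but a rapidly vanishing fraction of the decays.

Conditions (a)--(c) do not involve the normalization of the amplitude. More
generally, suppose that the weights (\ref{e:prob}) are multiplied by any factor
whose logarithm is uniformly $o(E_{\rm c})$, and normalized again. This adds
$o(E_{\rm c})$ to the right side of (\ref{e:mgf}). At fixed $s$ we then have
$\limsup\langle\mathcal G\rangle/E_{\rm c}\le10bs$. Since $s$ can be
arbitrarily small, the leading terms of (\ref{e:leading}) are unchanged.

\subsection{Logarithmic terms in flat space}

We set $\alpha'=1$. For the bosonic D0-brane, Eqs.~(2.4), (2.17) and (2.18) of
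\cite{LLM} give
\begin{equation}\label{e:LLM}
 \lambda(dx)=\pi^{11}(2\pi)^{12}\,d_n\,\frac{\pi^2}{\sinh^2\pi\omega}\,
 \frac{d^{25}p}{(2\pi)^{25}\,2\omega},\qquad M=2\sqrt{n-1}.
\end{equation}
This is the spectrum of the half S-brane, and of the full S-brane with the
Hartle-Hawking contour. As usual we omit the closed string tachyon, so
$n\ge1$. The degeneracies are the coefficients of
$\prod_{r\geq1}(1-w^r)^{-24}$, with
\begin{equation}\label{e:dn}
 d_n=2^{13}M^{-27/2}e^{2\pi M}\,[1+O(1/M)].
\end{equation}
Conditions (a) and (b) hold with $u=0$ and $b=4\pi=2\pi/\beta$. For (c), it
suffices to keep one level with $1\le W-\Delta-M\le2$. The same is true for
the NS-NS superstring spectrum \cite{LLM,Shelton}. There the squared amplitude
is proportional to $1/\sinh^2(\pi\omega/\sqrt2)$ and
$\ln d_n=\sqrt2\pi M+O(\ln M)$, so again $b=2\pi/\beta$. We now compute the
corrections for the bosonic string.

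Let $\nu_n(\omega)d\omega$ be the mean number of strings at level $n$ in the
energy interval $d\omega$, and let $z=\omega-M$. The angular integration gives
\begin{equation}
 d^{25}p\;\to\;\frac{2\pi^{25/2}}{\Gamma(25/2)}\,
 \omega\,[z(2\omega-z)]^{23/2}\,d\omega .
\end{equation}
For large $\omega$ and $0\le z\le\omega/2$, Eqs.~(\ref{e:LLM}) and
(\ref{e:dn}) then give
\begin{equation}
 \nu_n(\omega)=\frac{2}{\omega^2}\,\varrho(z)
 \Big[1+O\Big(\frac{1+z}{\omega}\Big)\Big],\qquad
 \varrho(z)=\frac{(2\pi)^{25/2}}{\Gamma(25/2)}\,z^{23/2}e^{-2\pi z}.
\end{equation}
The function $\varrho$ is a probability density, in which $2\pi z$ has the mean
$25/2$. In the same range, the quantity $F=2\pi\omega-\ln d_n$ is
\begin{equation}
 F=2\pi z+\frac{27}{2}\ln\omega-13\ln2+O\Big(\frac{1+z}{\omega}\Big).
\end{equation}
The levels with $z>\omega/2$ contribute an exponentially small amount. For the
others, the spacing in $z$ is $(2/\omega)[1+O((1+z)/\omega)]$. The sum over
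$n$ is thus a Riemann sum, with a relative error $O(1/\omega)$. We obtain
\begin{align}
 \nu(\omega)&\equiv\sum_n\nu_n(\omega)=\frac1\omega+O(\omega^{-2}),
 \label{e:nu}\\
 \phi(\omega)&\equiv\sum_n\nu_n(\omega)F
 =\frac1\omega\Big(\frac{27}{2}\ln\omega+\frac{25}{2}-13\ln2\Big)
 +O(\omega^{-2}\ln\omega).\label{e:phi}
\end{align}
Both functions are bounded at small $\omega$. The leading term of (\ref{e:nu})
agrees with Eq.~(2.23) of \cite{LLM}. It has the same form as the distribution
of long strings in the equilibrium gas of \cite{LT}.

Next we need the normalization $Z(W)$. It is the mass that the measure
\[
 \exp_*\nu=\delta_0+\nu+\frac{1}{2!}\,\nu*\nu+\cdots
\]
gives to $(W-\Delta,W]$, where $*$ denotes convolution. Write
$\nu=\nu_0+\nu_1$, with $\nu_0=(1-e^{-\omega})/\omega$. The Laplace transform
of $\nu_0$ is $\ln(1+1/s)$, and so $\exp_*\nu_0=\delta_0+d\omega$.

By (\ref{e:nu}), the signed measure $\nu_1$ is finite in the norm
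$\int(1+\omega)^{1/2}|\nu_1|$. This norm is submultiplicative under
convolution, so $\mu=\exp_*\nu_1$ has a finite norm as well. It follows that
$|\mu|([W,\infty))=O((1+W)^{-1/2})$. The total mass of $\mu$ is
$\mu_\infty=\exp\int\nu_1>0$. Since
\begin{equation}
 \exp_*\nu=\mu*(\delta_0+d\omega)=\mu+\mu([0,\omega])\,d\omega,
\end{equation}
we find, for $W\ge0$,
\begin{equation}\label{e:Z}
 Z(W)=\mu_\infty\Delta+O\big((1+W)^{-1/2}\big).
\end{equation}

Finally, we single out one string in (\ref{e:prob}) and sum over the others.
This is the Mecke formula \cite{LP}, and it gives
\begin{equation}
 \Big\langle\sum_iF(x_i)\Big\rangle
 =\int_0^{E_{\rm c}}\phi(\omega)\,
 \frac{Z(E_{\rm c}-\omega)}{Z(E_{\rm c})}\,d\omega
 =\int_0^{E_{\rm c}}\phi(\omega)\,d\omega
 +O(E_{\rm c}^{-1/2}\ln^2E_{\rm c}).
\end{equation}
The error estimate follows from (\ref{e:phi}) and (\ref{e:Z}) by splitting the
integral at $E_{\rm c}/2$. Using
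$\ln\mathcal D=2\pi\sum_i\omega_i-\sum_iF(x_i)$, we arrive at
\begin{equation}\label{e:flatS}
 \Ssym=2\pi E_{\rm c}-\frac{27}{4}\ln^2E_{\rm c}
 -\Big(\frac{25}{2}-13\ln2\Big)\ln E_{\rm c}+O(1).
\end{equation}
The width $\Delta$ affects only the bounded remainder.

\end{document}
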